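\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}

\title{\bf Short proofs of extinction criteria for mutually enhancing
continuous-state population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiong, Yang and Zhou gave extinction and non-extinction criteria for two
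populations that enhance each other and are driven by Brownian motions and
spectrally positive stable random measures. We give short, self-contained
proofs. Non-extinction follows by adding two elementary inequalities, and
extinction from a test function that is essentially a sum of two monomials.
The extinction criteria for dominant noise are obtained under weaker
assumptions. The two extinction criteria for dominant drift turn out to be
false as stated, because rare large jumps can sustain both populations. We give
counterexamples, and we prove both criteria under one more inequality between
the exponents, which cannot be weakened.
\end{abstract}

\section{Introduction and main results}

Whether a continuous-state branching process dies out in finite time is decided
by the integral test of Grey \cite{Grey}. When the branching rates depend
nonlinearly on the population size, the branching property is lost and one
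works with test functions for the generator instead. Li, Yang and Zhou
\cite{LYZ} obtained nearly sharp boundary criteria in this way, and Ma, Yang and
Zhou \cite{MYZ} treated critical cases.

For two populations the answer depends on the signs of the interaction.
One-sided suppression is studied in \cite{RXYZ}, mutual competition in
\cite{XYZc}, and a predator--prey model in \cite{JXXY}. Mutual enhancement is
studied by Xiong, Yang and Zhou, near zero in \cite{XYZ} and near infinity in
\cite{XYZi}. The extinction proofs in \cite{XYZ} rest on ten lemmas and on
different test functions in different parameter ranges, and we know of no other
proof. Our purpose is to replace them by one short argument.

The model of \cite{XYZ} is the system
\begin{equation}\label{sde}
\left\{
\begin{aligned}
\dd X_t&=\big(a_1X_t^{\theta_1}Y_t^{\kappa_1}-b_{10}X_t^{r_{10}}\big)\dd t
+\sqrt{2b_{11}X_t^{r_{11}}}\,\dd B_1(t)
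+\int_0^\infty\!\!\int_0^{b_{12}X_{t-}^{r_{12}}}\!z\,\tilde N_1(\dd t,\dd z,\dd u),\\
\dd Y_t&=\big(a_2Y_t^{\theta_2}X_t^{\kappa_2}-b_{20}Y_t^{r_{20}}\big)\dd t
+\sqrt{2b_{21}Y_t^{r_{21}}}\,\dd B_2(t)
+\int_0^\infty\!\!\int_0^{b_{22}Y_{t-}^{r_{22}}}\!z\,\tilde N_2(\dd t,\dd z,\dd u),
\end{aligned}
\right.
\end{equation}
with $a_i,\kappa_i>0$, $\theta_i,r_{ij},b_{ij}\ge0$ and $b_{i1}+b_{i2}>0$. The
four noises are independent. Each $B_i$ is a Brownian motion, and $\tilde N_i$
is a compensated Poisson random measure of intensity
$\dd t\,\mu_i(\dd z)\,\dd u$, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}
z^{-1-\alpha_i}\dd z,\qquad z>0,\quad 1<\alpha_i<2.
\]
The process $Z=(X,Y)$ starts from an arbitrary point of $(0,\infty)^2$. Let
$\zeta_m$ be its exit time from $(1/m,m)^2$ and let $\zeta=\lim_m\zeta_m$. As in
\cite[Definition 1.1]{XYZ}, $Z$ is the unique c\`adl\`ag solution up to each
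$\zeta_m$, and from time $\zeta$ on its coordinates equal
$\limsup_mX_{\zeta_m-}$ and $\limsup_mY_{\zeta_m-}$. It is a strong Markov
process. We write $\tau_0$ for the first time at which a coordinate equals zero.

Put $(\varrho_{i0},\varrho_{i1},\varrho_{i2})=(1,2,\alpha_i)$ and
\[
r_i=\min\{r_{ij}-\varrho_{ij}:b_{ij}>0\},\qquad
b_i=\sum_{j:\,r_{ij}-\varrho_{ij}=r_i}b_{ij},\qquad
s_i=-r_i,\qquad p_i=r_i+1-\theta_i.
\]
Population $i$ is called \emph{drift dominated} if the minimum is attained only
at $j=0$.\footnote{In \cite[Condition 1.5]{XYZ} the exponents are printed as
$r_{i1}-\varrho_{ij}$, while the proofs there use $r_{ij}-\varrho_{ij}$. We
follow the proofs. The two readings agree in Example \ref{ex}.}
The main case is
\begin{equation}\label{H}
\theta_i-1<r_i<0,\quad\text{that is,}\quad p_i>0\text{ and }s_i>0,\qquad i=1,2.
\end{equation}
Note that $p_i+s_i=1-\theta_i\le1$. When $p_1>0$ we set
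\[
\lambda=\kappa_1/p_1,\qquad
\Lambda=(a_1/b_1)^{1/p_1}(a_2/b_2)^{1/\kappa_2}.
\]
Every statement below may also be applied with the two populations interchanged.
We begin with non-extinction.

\begin{theorem}\label{thm:non}
We have $\PP\{\tau_0<\infty\}=0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $r_1\ge0$, and either $r_2\ge0$ or $p_2>0$;
\item[\rm(ii)] \eqref{H} holds and $p_1p_2>\kappa_1\kappa_2$;
\item[\rm(iii)] \eqref{H} holds, $p_1p_2=\kappa_1\kappa_2$, $\Lambda>1$, and both
populations are drift dominated;
\item[\rm(iv)] \eqref{H} holds, $p_1p_2=\kappa_1\kappa_2$, $\Lambda\ge1$,
$\lambda s_1=s_2$, and $r_{ij}-\varrho_{ij}=r_i$ whenever $b_{ij}>0$.
\end{itemize}
\end{theorem}

We turn to extinction. Under \eqref{H}, the two labellings of the populations
give two values of $\lambda s_1/s_2$, whose product is
$\kappa_1\kappa_2/(p_1p_2)$. If $p_1p_2<\kappa_1\kappa_2$, the inequality
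$\lambda s_1>s_2$ is therefore only a choice of labels. For the same reason, if
$p_1p_2\le\kappa_1\kappa_2$, then \cite[Condition 1.5]{XYZ} says exactly that
the following holds for one of the two labellings.

\begin{condition}\label{cond}
$X$ is drift dominated, and either
{\rm(a)} $\lambda s_1>s_2$, or
{\rm(b)} $\lambda s_1=s_2$, $p_1p_2=\kappa_1\kappa_2$ and $Y$ is drift dominated.
\end{condition}

Under \eqref{H} we also define
\[
\gamma_*=\frac{1-\theta_2}{\kappa_2+s_1},\qquad
\gamma^*=\begin{cases}(\lambda r_{12}+s_2)/\alpha_1,&b_{12}>0,\\
\infty,&b_{12}=0.\end{cases}
\]

\begin{theorem}\label{thm:ext}
We have $\PP\{\tau_0<\infty\}>0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $r_1<0$ and $p_1\le0$;
\item[\rm(ii)] \eqref{H} holds, $p_1p_2<\kappa_1\kappa_2$, $\lambda s_1>s_2$ and
$\gamma_*<\lambda(1-s_1)+s_2$;
\item[\rm(iii)] \eqref{H} and Condition \ref{cond} hold, $\gamma_*<\gamma^*$ and
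$p_1p_2<\kappa_1\kappa_2$;
\item[\rm(iv)] \eqref{H} and Condition \ref{cond} hold, $\gamma_*<\gamma^*$,
$p_1p_2=\kappa_1\kappa_2$ and $\Lambda<1$.
\end{itemize}
\end{theorem}

Part (ii) makes no assumption on whether drift or noise dominates. It has the
following consequence.

\begin{corollary}\label{cor}
Assume \eqref{H} and $p_1p_2<\kappa_1\kappa_2$. Then $\PP\{\tau_0<\infty\}>0$ if
\[
\text{\rm(a)}\quad(\kappa_1+s_2)(\kappa_2+s_1)>(1-\theta_1)(1-\theta_2)
\qquad\text{or}\qquad
\text{\rm(b)}\quad\frac{r_2+1}{r_1+1}\vee\frac{r_2}{r_1}<\lambda.
\]
\end{corollary}

Parts (iii) and (iv) of Theorem \ref{thm:ext} are stated in \cite{XYZ} without
the inequality $\gamma_*<\gamma^*$. The next theorem shows that it is needed.

\begin{theorem}\label{thm:jump}
Assume \eqref{H}, Condition \ref{cond} and $b_{12}>0$. If $\gamma_*>\gamma^*$,
then $\PP\{\tau_0<\infty\}=0$. If $\gamma_*=\gamma^*$, the same is true for all
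sufficiently large $b_{12}$, the other parameters being fixed.
\end{theorem}

\begin{example}\label{ex}
Take $\theta_1=\theta_2=b_{11}=b_{22}=0$,
$a_1=a_2=b_{10}=b_{20}=b_{12}=b_{21}=1$ and
\[
\alpha_1=\tfrac32,\quad r_{10}=\tfrac14,\quad r_{11}=r_{12}=1,\quad
r_{20}=\tfrac{19}{20},\quad r_{21}=r_{22}=2,\quad
\kappa_1=\tfrac1{20},\quad\kappa_2=5.
\]
Both populations are drift dominated, \eqref{H} holds, and
$p_1p_2=\frac{19}{80}<\frac14=\kappa_1\kappa_2$. These are the hypotheses of
\cite[Theorem 1.10(i)]{XYZ}. But $\lambda s_1=\frac3{20}>s_2$ and
$\gamma_*=\frac4{23}>\frac16=\gamma^*$, so $\PP\{\tau_0<\infty\}=0$. Changing
$\kappa_2$ to $\frac{19}4$ and $a_1$ to $\frac12$ gives
$p_1p_2=\kappa_1\kappa_2$, $\Lambda<1$ and $\gamma_*=\frac2{11}>\gamma^*$. This
is a counterexample to \cite[Theorem 1.11]{XYZ}.
\end{example}

\begin{remark}\label{rem:dict}
The results of \cite{XYZ} correspond to ours as follows.
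\begin{itemize}
\item[(1)] Its Proposition 1.2 and Theorems 1.3, 1.4 and 1.6 are contained in
Theorem \ref{thm:non}. Its Theorem 1.7 is Theorem \ref{thm:ext}(i).
\item[(2)] Its Theorem 1.10(ii) and (iii) are contained in Corollary \ref{cor}.
Indeed, its Condition 1.9(i) is (b) up to labelling, and (a) is one of the
inequalities in its Condition 1.9(ii). The hypotheses $p_1<\kappa_2$ and
$p_2<\kappa_1$ of its Theorem 1.10(iii) imply both (a) and
$p_1p_2<\kappa_1\kappa_2$.
\item[(3)] Its Theorems 1.10(i) and 1.11, with $\gamma_*<\gamma^*$ added, are
Theorem \ref{thm:ext}(iii) and (iv). By Theorem \ref{thm:jump}, no weaker
condition on the exponents would suffice. We do not decide the case
$\gamma_*=\gamma^*$ for the values of $b_{12}$ left out by that theorem.
\item[(4)] The added inequality is automatic if $b_{12}=0$, if
$\kappa_2+s_1\le\alpha_1$, or if $r_1=r_2$. In particular, the classification for
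$r_1=r_2$ in \cite[Remark 1.12]{XYZ} holds as stated.
\end{itemize}
\end{remark}

The following picture motivates the proofs but is not used in them. When $Y$ is
near a small level $y$, the interaction holds $X$ near $y^\lambda$. There $X$
moves on the time scale $y^{\lambda s_1}$ and $Y$ on the time scale $y^{s_2}$, so
$\lambda s_1>s_2$ means that $X$ is the faster one. A descent of $X$ from height
$x$ adds about $x^{\kappa_2+s_1}$ to $Y^{1-\theta_2}$, which is harmless if
$x\ll y^{\gamma_*}$. The largest jump of $X$ from the level $y^\lambda$ in time
$y^{s_2}$ has size about $y^{\gamma^*}$. We therefore confine the process to a
cusp $\{x\le y^\gamma\}$ with $\gamma_*<\gamma<\gamma^*$, by means of the test
function
\[
y^\ep+(x/y^\gamma)^n.
\]
The generator applied to it is bounded by a sum of monomials, and these need
only be compared on the two curves $x=y^\lambda$ and $x=y^\gamma$. In contrast,
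\cite{XYZ} works on a full square at the origin with variants of
$(x^{\rho_1}+y^{\rho_2})^\rho$, whose jump integrals are much harder to estimate.

Several ingredients are borrowed. The criteria of Section \ref{sec:crit} are of
the Chen and Foster--Lyapunov type \cite{Chen,MT}, and are variants of
\cite[Proposition 2.1]{RXYZ} and \cite[Proposition 2.2]{XYZ}. From \cite{XYZ} we
take the test functions for Theorems \ref{thm:non} and \ref{thm:ext}(i), up to a
cutoff, and the idea of replacing $x$ by a slightly concave function. Adding two
dissipation inequalities is the sum-type small-gain argument of control theory;
see \cite{IDW}. Ratios of powers of the two populations appear in
\cite{RXYZ,XYZc}. Correcting a function of a slow variable by a term in a fast
one is the perturbed test function method; see \cite{Kushner}.

Section \ref{sec:crit} contains the two criteria, and Section \ref{sec:proofs}
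the proofs of the results above.

\section{Criteria for extinction}\label{sec:crit}

For a function $f$ of one variable let
\begin{align*}
J_if(x)&=\int_0^\infty[f(x+z)-f(x)-zf'(x)]\,\mu_i(\dd z),\\
\cA_if(x)&=-b_{i0}x^{r_{i0}}f'(x)+b_{i1}x^{r_{i1}}f''(x)+b_{i2}x^{r_{i2}}J_if(x).
\end{align*}
With $\cA_1$ acting on $x$ and $\cA_2$ on $y$, the generator of $Z$ is
\[
\cL=\cA_1+\cA_2+a_1x^{\theta_1}y^{\kappa_1}\partial_x
+a_2y^{\theta_2}x^{\kappa_2}\partial_y.
\]
By a \emph{test function} we mean a nonnegative $g\in C^2((0,\infty)^2)$ that
grows at most linearly on $[\delta,\infty)^2$ for each $\delta>0$. All jumps are
positive and $\int(z\wedge z^2)\mu_i(\dd z)<\infty$. Hence It\^o's formula gives
\begin{equation}\label{dynkin}
\EE g(Z_T)=g(Z_0)+\EE\int_0^T\cL g(Z_t)\,\dd t
\end{equation}
for every test function $g$, every $m$ and every bounded stopping time
$T\le\zeta_m$. Throughout, $c$ and $C$ denote positive constants that do not
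depend on $(x,y)$ and may change from line to line.

\begin{proposition}\label{prop:non}
Let $g$ be a test function such that $g\to\infty$ as $x\wedge y\to0$ and
$\cL g\le C(1+g)$ on $(0,\infty)^2$. Then $\PP\{\tau_0<\infty\}=0$.
\end{proposition}

\begin{proof}
The process $\e^{-Ct}(1+g(Z_t))$, stopped at $\zeta_m$, is a nonnegative
supermartingale. Applying the maximal inequality and letting $m\to\infty$, we get
$\sup_{s<t\wedge\zeta}g(Z_s)<\infty$ almost surely for each $t$. So both
coordinates are bounded away from zero on $[0,t\wedge\zeta)$, and hence on
$[0,t)$.
\end{proof}

The next criterion applies to every initial state, however thin the set $D$ is.
This is what allows us to work in a cusp.

\begin{proposition}\label{prop:ext}
Let $g$ be a test function and $v>0$. If $D=\{g<v\}$ is nonempty and bounded and
$\cL g\le-1$ on $D$, then $\PP\{\tau_0<\infty\}>0$.
\end{proposition}

\begin{proof}
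First let $Z_0\in D$, and let $T$ be the exit time from $D$. By \eqref{dynkin},
\[
v\,\PP\{T\le t\wedge\zeta_m\}+\EE[T\wedge t\wedge\zeta_m]\le g(Z_0)<v.
\]
Thus $T\wedge\zeta<\infty$ almost surely and $\PP\{T<\zeta\}<1$. With positive
probability, then, $\zeta<\infty$ and $Z$ stays in the bounded set $D$ before
$\zeta$. On this event $Z_{\zeta-}$ has a zero coordinate, so $\tau_0=\zeta$.

Now let $Z_0\notin D$. By the strong Markov property it is enough to show that
$Z$ enters $D$ with positive probability. We use an exponential barrier, as in
Hopf's lemma \cite[Lemma 3.4]{GT}. Take an open disc $U$ with centre $(x_*,y_*)$
and $\overline U\subset D$, and set
\[
\psi=x/x_*-\ln x+y/y_*-\ln y,\qquad h=\e^{-k\psi},\qquad
Q=\{\psi\le\psi(Z_0)+1\}\setminus U.
\]
The function $h$ is bounded. With $\Phi(t)=\e^{-t}-1+t\ge0$, the quantity
$\cL h/h+k\cL\psi$ is the sum of
\begin{equation}\label{hopf}
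b_{11}x^{r_{11}}k^2(\partial_x\psi)^2+b_{12}x^{r_{12}}\int_0^\infty
\Phi\big(k[\psi(x+z,y)-\psi(x,y)]\big)\mu_1(\dd z)
\end{equation}
and the analogous nonnegative expression in $y$. The set $Q$ is compact and
$\nabla\psi\ne0$ on it. So there is $c>0$ such that, at each point of $Q$ and for
one of the two variables, say $x$, we have $|\psi(x+z,y)-\psi(x,y)|\ge cz$ for
$0<z\le c$. Since $\Phi(t)\ge1/\e$ for $|t|\ge1$, the integral in \eqref{hopf} is
then at least $\e^{-1}\mu_1([1/(ck),c])$, which is of order $k^{\alpha_1}$. As
$b_{i1}+b_{i2}>0$, $\alpha_i>1$ and $\cL\psi$ is bounded on $Q$, we obtain
$\inf_Q\cL h>0$ for large $k$.

By \eqref{dynkin}, the exit time $S$ from $Q$ has finite mean and
$\EE h(Z_S)\ge h(Z_0)$. But $h(Z_S)\le\e^{-k}h(Z_0)$ unless $Z_S\in\overline U$.
Hence $\PP\{Z_S\in\overline U\}>0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first compute the generator on powers. Taylor's formula and Fubini's theorem
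give
\begin{equation}\label{J}
J_if(x)=\frac1{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}
\int_0^\infty f''(x+z)z^{1-\alpha_i}\dd z
\end{equation}
whenever the integral converges absolutely. If $f'(x)=x^{\rho-1}$ with $\rho<1$,
this is a beta integral. Regarding $f$ as a function of $x$ alone, or of $y$
alone, we get
\begin{equation}\label{power}
\begin{aligned}
\cL f(x)&=x^{\rho-s_1}\big[a_1y^{\kappa_1}x^{-p_1}-\beta_1(\rho,x)\big],\\
\cL f(y)&=y^{\rho-s_2}\big[a_2x^{\kappa_2}y^{-p_2}-\beta_2(\rho,y)\big],
\end{aligned}
\end{equation}
where
\[
\beta_i(\rho,x)=\sum_{j:\,b_{ij}>0}
\frac{\Gamma(\varrho_{ij}-\rho)}{\Gamma(\varrho_{ij})\Gamma(1-\rho)}\,
b_{ij}\,x^{r_{ij}-\varrho_{ij}-r_i}.
\]
The limit $\beta_i(\rho):=\beta_i(\rho,0+)$ is positive, finite and continuous in
$\rho$. It equals $b_i$ if $\rho=0$ or if population $i$ is drift dominated.

Replacing $X$ by $X/t$, with $t>0$ constant, preserves $\tau_0$, the form of
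$\cL$ and all exponents. It multiplies $a_1/b_1$ by $t^{-p_1}$ and $a_2/b_2$ by
$t^{\kappa_2}$. By this \emph{rescaling} we may split $\Lambda$ between its two
factors as we wish.

Finally, fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$.

\subsection{Proof of Theorem \ref{thm:non}}

For $\rho\ge0$ let $\phi_\rho(x)=\int_x^\infty t^{-\rho-1}\chi(t)\,\dd t$. This
function is nonincreasing, vanishes on $[2,\infty)$ and tends to infinity at
zero.

\begin{lemma}\label{lem:phi}
Let $M=\rho+s_1$, $0<\delta\le1$ and $A\ge\sup_{x\le\delta}\beta_1(-\rho,x)$. Then,
for all $x,y>0$,
\begin{equation}\label{phi1}
\cL\phi_\rho(x)\le C+x^{-M}\big[A-a_1y^{\kappa_1}x^{-p_1}\big]1_{\{x\le\delta\}}.
\end{equation}
If $p_1,M>0$, then, with $C_0$ depending only on $a_1,p_1,M$ and $\beta_1(-\rho)$,
\begin{equation}\label{phi2}
\cL\phi_\rho(x)\le C-x^{-M}+C_0y^{-\lambda M}.
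\end{equation}
The same holds with the populations interchanged.
\end{lemma}

\begin{proof}
For $x\le\delta$, \eqref{phi1} follows from \eqref{power}, because by \eqref{J}
the cutoff changes the jump term by a bounded amount. For $x>\delta$,
$\cA_1\phi_\rho$ is bounded and the interaction term is nonpositive. For
\eqref{phi2}, take $A=\beta_1(-\rho)+1$ and $\delta$ small. The quantity
$A+1-a_1y^{\kappa_1}x^{-p_1}$ is at most $A+1$, and it is positive only where
$x^{-M}\le((A+1)/a_1)^{M/p_1}y^{-\lambda M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We apply Proposition \ref{prop:non}. In (i) and (ii) we take
$g=\phi_{\rho_1}(x)+\phi_{\rho_2}(y)$ with $\rho_1,\rho_2>0$. Write
$M_i=\rho_i+s_i$, and $\lambda'=\kappa_2/p_2$ when $p_2>0$.

(i) As $s_1\le0$, \eqref{phi1} gives
$\cL\phi_{\rho_1}(x)\le C(1+x^{-\rho_1})\le C(1+g)$. If $r_2\ge0$, the same
argument applies to $\phi_{\rho_2}(y)$. Otherwise take $\rho_1=\lambda'M_2$. Then
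\eqref{phi2} gives $\cL\phi_{\rho_2}(y)\le C(1+x^{-\rho_1})\le C(1+g)$.

(ii) As $\lambda\lambda'<1$, we can choose large $M_1,M_2$ with $\lambda M_1<M_2$
and $\lambda'M_2<M_1$. By \eqref{phi2},
\[
\cL g\le C+\big(Cx^{-\lambda'M_2}-x^{-M_1}\big)+\big(Cy^{-\lambda M_1}-y^{-M_2}\big),
\]
and both brackets are bounded above.

(iii), (iv) Rescale so that $a_i>b_i$ for both $i$ in case (iii), and
$a_i\ge b_i$ for both $i$ in case (iv). Put $\rho_1=M-s_1$ and
$\rho_2=\lambda M-s_2$. In (iii) take $M$ large. In (iv) take $M=s_1$, so that
$\rho_1=\rho_2=0$ and $\beta_i(0,\cdot)\equiv b_i$. In both cases
$\beta_i(-\rho_i,\cdot)\le a_i$ near zero, so \eqref{phi1} applies with $A=a_i$.
With $w=x/y^\lambda$, the two brackets are $a_1(1-w^{-p_1})$ and
$a_2(1-w^{\kappa_2})$. Since $1-t^{-p}\le p\ln t\le\frac pM(t^M-1)$ for $t,p>0$,
we get
\[
\cL\phi_{\rho_1}(x)\le C+\frac{a_1p_1}M\big(y^{-\lambda M}-x^{-M}\big),\qquad
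\cL\phi_{\rho_2}(y)\le C+\frac{a_2\kappa_2}M\big(x^{-M}-y^{-\lambda M}\big).
\]
Here we dropped the indicators by enlarging $C$, since each difference is bounded
below where its indicator vanishes. Hence
$g=a_2\kappa_2\phi_{\rho_1}(x)+a_1p_1\phi_{\rho_2}(y)$ satisfies $\cL g\le C$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:ext} and Corollary \ref{cor}}

In each case we verify the hypotheses of Proposition \ref{prop:ext} for small $v$.

\begin{proof}[Proof of Theorem \ref{thm:ext}{\rm(i)}]
Take $g=x^\rho+y$ with $0<\rho<s_1\wedge1$. For small $v$, the term
$y^{\kappa_1}x^{-p_1}$ is small on $\{g<v\}$. On that set \eqref{power} gives
$\cL g\le-cx^{\rho-s_1}+a_2\le-1$.
\end{proof}

\subsubsection{Preliminaries}

From now on \eqref{H} holds and $\lambda s_1\ge s_2$. For real $n>s_1$ put
\[
\gamma_n=\lambda-\frac{\lambda s_1-s_2}{n}.
\]
If $\lambda s_1>s_2$, then $\gamma_n$ increases strictly from $s_2/s_1$ to
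$\lambda$ as $n$ runs through $(s_1,\infty)$. If $\lambda s_1=s_2$, then
$\gamma_n\equiv\lambda$. Moreover,
\begin{equation}\label{gam}
\gamma_{\kappa_2+s_1}-\gamma_*=\frac{\lambda\kappa_2-p_2}{\kappa_2+s_1},\qquad
\gamma^*-\gamma_{\alpha_1}=\frac{\lambda(r_{12}-\alpha_1+s_1)}{\alpha_1}
\quad\text{if }b_{12}>0.
\end{equation}
The first difference has the sign of $\kappa_1\kappa_2-p_1p_2$. The second shows
that $\gamma_{\alpha_1}<\gamma^*$ when $X$ is drift dominated.

The first lemma reduces estimates on a cusp to two curves.

\begin{lemma}\label{lem:two}
Let $0<\gamma\le\ell$, $0<y\le1$, $q>0$ and $a\ge0$. The maximum of
$x^a/[1\vee(x/y^\ell)^q]$ over $0<x\le y^\gamma$ is attained at $x=y^\ell$ or at
$x=y^\gamma$.
\end{lemma}

\begin{proof}
The function is nondecreasing on $(0,y^\ell]$ and monotone on $[y^\ell,y^\gamma]$.
\end{proof}

For $n>\alpha_1$ the jump integral of $x^n$ diverges, so we truncate. The second
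lemma shows that this costs one more monomial.

\begin{lemma}\label{lem:trunc}
Let $X$ be drift dominated, $n>\alpha_1$, $\gamma,K>0$ and $0<\ep<1$. Put
\[
V=y^\ep+Kx^ny^{-\gamma n},\qquad g=\int_0^V\chi(t)\,\dd t.
\]
Then $g$ is a test function, $\{g<v\}=\{V<v\}$ for $v\le1$, and on $\{V<1\}$
\begin{equation}\label{trunc}
\begin{aligned}
\cL g\le{}&\cL y^\ep+Kx^n\cL y^{-\gamma n}
+Knx^{n-s_1}y^{-\gamma n}\big[a_1y^{\kappa_1}x^{-p_1}-b_1+o(1)\big]\\
&+Cb_{12}x^{r_{12}}y^{-\gamma\alpha_1},
\end{aligned}
\end{equation}
where $o(1)$ is a function of $x$ that tends to zero as $x\to0$.
\end{lemma}

\begin{proof}
We have $V\wedge1\le g\le V\wedge2$. So at a point of $\{V<1\}$ the derivatives of
$g$ are those of $V$, and $J_2g\le J_2V$. The integrand of $J_1g$ is at most
$Cz^2x^{n-2}y^{-\gamma n}$ for $z\le x$, and at most $2\wedge K(2z/y^\gamma)^n$
for $z>x$. As $n>\alpha_1$, integration gives
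\[
J_1g\le Cx^{n-\alpha_1}y^{-\gamma n}+Cy^{-\gamma\alpha_1}.
\]
It remains to use $b_{10}x^{r_{10}-1}=b_1x^{-s_1}$ and
$b_{11}x^{r_{11}-2}+b_{12}x^{r_{12}-\alpha_1}=o(x^{-s_1})$.
\end{proof}

\subsubsection{The case $p_1p_2<\kappa_1\kappa_2$}

\begin{proof}[Proof of Theorem \ref{thm:ext}{\rm(ii)} and {\rm(iii)}]
In both cases $\lambda s_1>s_2$ and $\lambda\kappa_2>p_2$. In (ii) take $n=1$, so
that $\gamma_*<\gamma_n$ by assumption. In (iii) take $n>\alpha_1$ with
$\gamma_*<\gamma_n<\gamma^*$. This is possible because \eqref{gam} gives
$\gamma_{\alpha_1}<\gamma^*$ and $\gamma_*<\lambda$. Let $\ell<\lambda$ be close
to $\lambda$, and put
\[
\gamma=\ell-\frac{\ell s_1-s_2}{n}\in\Big(\frac{s_2}{s_1},\ell\Big),\qquad
W=y^{-s_2}\vee x^{n-s_1}y^{-\gamma n}=y^{-s_2}\big[1\vee(x/y^\ell)^{n-s_1}\big].
\]
The number $\ep\in(0,1)$ is fixed below. In (iii) let $g$ be as in Lemma
\ref{lem:trunc}, with $K=1$. In (ii) let
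\[
g=y^\ep+f(x)y^{-\gamma},\qquad f(x)=\int_0^x\big(1+\e^{-t^\ep}\big)\dd t.
\]
Here $1\le f'\le2$, $f''<0$, and $f''(t)\le-ct^{\ep-1}$ on $(0,2]$. Keeping only
$z\le x$ in \eqref{J}, we find $\cA_1f(x)\le-cx^{1-s_1+\ep}$ for $x\le1$.

In both cases, for $v\le1$ the set $\{g<v\}$ is nonempty and lies in the cusp
$\{x\le y^\gamma,\ y^\ep<v\}$. For small $v$, \eqref{power} and \eqref{trunc} give
on this set
\begin{equation}\label{main}
\cL g\le-c\big[y^{\ep-s_2}+x^{n-s_1+\ep}y^{-\gamma n}\big]+C(P_1+P_2+P_3+P_4),
\end{equation}
with the monomials $P_j$ listed below. The term $P_4$ is present only in case
(iii) with $b_{12}>0$. On each of the curves $x=y^\ell$ and $x=y^\gamma$ the ratio
$P_j/W$ is a power of $y$, whose exponent is shown in the table.
\[
\begin{array}{llll}
\toprule
\text{monomial}&\text{origin}&x=y^\ell&x=y^\gamma\\
\midrule
P_1=x^{\kappa_2}y^{\theta_2-1}&X\text{ enhances }Y
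&\ell\kappa_2-p_2&(\kappa_2+s_1)(\gamma-\gamma_*)\\
P_2=x^{n-1+\theta_1}y^{\kappa_1-\gamma n}&Y\text{ enhances }X
&p_1(\lambda-\ell)&p_1(\lambda-\gamma)\\
P_3=x^ny^{-\gamma n-s_2}&\cA_2y^{-\gamma n}
&\ell s_1-s_2&\gamma s_1-s_2\\
P_4=x^{r_{12}}y^{-\gamma\alpha_1}&\text{large jumps of }X
&\ell r_{12}+s_2-\gamma\alpha_1&\gamma(r_{12}-\alpha_1+s_1)\\
\bottomrule
\end{array}
\]
Since $\gamma\to\gamma_n$ as $\ell\uparrow\lambda$, we can fix $\ell$ so that the
exponents of all terms present are positive. Let $\delta$ be the least of them;
it does not depend on $\ep$. By Lemma \ref{lem:two}, $P_j\le y^\delta W$ on the
whole cusp.

The bracket in \eqref{main} is at least $y^\ep W$ if $x\le y^\ell$, and at least
$x^\ep W\ge y^{\ell\ep}W$ otherwise. Choose $\ep$ with
$(1+\ell)\ep<\delta\wedge s_2$. As $W\ge y^{-s_2}$, for small $v$ we obtain
\[
\cL g\le\big(-cy^{(1+\ell)\ep}+Cy^\delta\big)W
\le-\tfrac c2\,y^{(1+\ell)\ep-s_2}\le-1\qquad\text{on }\{g<v\}.\qedhere
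\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:ext}(ii) it is enough to have $\lambda s_1>s_2$ and
$\gamma_1>\gamma_*$. Assumption (a) is symmetric, so we may choose the labels with
$\lambda s_1>s_2$. Then
$\gamma_1\ge\gamma_{1-\theta_1}=(\kappa_1+s_2)/(1-\theta_1)>\gamma_*$.
Assumption (b) says that $\lambda s_1>s_2$ and $\gamma_1>1$. If
$\kappa_2+s_1\ge1$, then $\gamma_*\le1<\gamma_1$. Otherwise
$\gamma_1\ge\gamma_{\kappa_2+s_1}>\gamma_*$ by \eqref{gam}.
\end{proof}

Remark \ref{rem:dict}(4) follows in the same way. If $\kappa_2+s_1\le\alpha_1$,
then $\gamma_*\le\gamma_{\kappa_2+s_1}\le\gamma_{\alpha_1}<\gamma^*$. If
$\kappa_2+s_1>\alpha_1$ and $s_1=s_2$, then
$\gamma_*<1\le\gamma_{\alpha_1}<\gamma^*$.

\subsubsection{The case $p_1p_2=\kappa_1\kappa_2$}

We use the same test function, but now keep track of the constants.

\begin{proof}[Proof of Theorem \ref{thm:ext}{\rm(iv)}]
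Rescale so that $a_2=b_2$ and $a_1<b_1$. By \eqref{gam}, both $\gamma_{\alpha_1}$
and $\gamma_{\kappa_2+s_1}=\gamma_*$ are less than $\gamma^*$. So we can fix
$n>\alpha_1\vee(\kappa_2+s_1)$ with $\gamma_n<\gamma^*$. Then
$q:=n-s_1>\kappa_2\vee p_1$. For small $\ep\in(0,s_2)$ put
$\gamma=\gamma_n-\ep/n$. Set $\eta=0$ under Condition \ref{cond}(a) and
$\eta=\gamma$ under (b), and define $k>0$ by
\begin{equation}\label{k}
kb_1p_1=(1-k\eta)b_2\kappa_2.
\end{equation}
Let $g$ be as in Lemma \ref{lem:trunc}, with $K=\ep k/n$. For small $v$ the set
$\{g<v\}$ again lies in $\{x\le y^\gamma,\ y^\ep<v\}$. Below, $o(\cdot)$ is uniform
on this set as $v\to0$, with $\ep$ fixed.

With $w=x/y^\lambda$ we have $x^qy^{-\gamma n}=y^{\ep-s_2}w^q$. If $b_{12}>0$, the
ratio of $x^{r_{12}}y^{-\gamma\alpha_1}$ to $y^{\ep-s_2}(1\vee w^q)$ is a power of
$y$ on each of the curves $x=y^\lambda$ and $x=y^\gamma$. The exponents are
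$\alpha_1(\gamma^*-\gamma)-\ep$ and $\gamma(r_{12}-\alpha_1+s_1)$. Both are positive
for small $\ep$, so the ratio is $o(1)$ by Lemma \ref{lem:two}. Therefore
\eqref{power} and \eqref{trunc} give
\[
\frac{\cL g}{\ep y^{\ep-s_2}}\le b_2w^{\kappa_2}-\beta_2(\ep)
+k\big(a_1w^{q-p_1}-b_1w^q\big)+I+o(1+w^q),
\]
where
$I=k\gamma\,x^{s_1}y^{-s_2}w^q\,[\beta_2(-\gamma n,y)-b_2w^{\kappa_2}]$.
Under (a) we have $\gamma s_1>s_2$ for small $\ep$, so $x^{s_1}y^{-s_2}=o(1)$ and
$I\le o(w^q)$. Under (b) we have $x^{s_1}y^{-s_2}=w^{s_1}$, so
$I=k\eta b_2w^n(1-w^{\kappa_2})+o(w^n)$. In both cases
\begin{equation}\label{crit}
\frac{\cL g}{\ep y^{\ep-s_2}}\le H(w)+b_2-\beta_2(\ep)+o(1+w^q+\eta w^n),
\end{equation}
where
\[
H(w)=b_2(w^{\kappa_2}-1)(1-k\eta w^n)+k\big(a_1w^{q-p_1}-b_1w^q\big).
\]
Now $(w^{\kappa_2}-1)(w^n-1)\ge0$, and by concavity $w^t-1\le\frac tq(w^q-1)$ for
$0\le t\le q$. Using $a_1<b_1$ and \eqref{k}, we get for $w>0$
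\[
H(w)<(1-k\eta)b_2(w^{\kappa_2}-1)+kb_1(w^{q-p_1}-w^q)
\le\big[(1-k\eta)b_2\kappa_2-kb_1p_1\big]\frac{w^q-1}q=0.
\]
Also $H(0)=-b_2$ and $\limsup_{w\to\infty}H(w)/(1+w^q+\eta w^n)<0$. Hence
$H(w)\le-c(1+w^q+\eta w^n)$ for all $w\ge0$.

Under (a), neither $H$ nor $c$ depends on $\ep$, and we choose $\ep$ so small that
$|b_2-\beta_2(\ep)|<c/2$. Under (b), $\beta_2(\ep)=b_2$. For small $v$,
\eqref{crit} now yields $\cL g\le-\frac c4\ep y^{\ep-s_2}\le-1$ on $\{g<v\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jump}}

We multiply $\phi_\sigma(y)$ by a factor that drops from $2$ to $1$ when $X$ makes
a large jump.

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Write $\gamma=\gamma_*$. Then $\gamma\ge\gamma^*>\gamma_{\alpha_1}\ge s_2/s_1$. Fix
$\sigma\ge2\gamma\sup_t|t\chi'(t)|$ so large that $M:=(\sigma+s_2)/\lambda>s_1$.
With $R\ge1$ to be chosen, put
\[
\xi=\frac{x}{Ry^\gamma},\qquad G=\phi_\sigma(y)\,[1+\chi(\xi)],\qquad
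g=\phi_{M-s_1}(x)+G.
\]
By Proposition \ref{prop:non} it suffices to show that $\cL g$ is bounded above.

Clearly $\partial_xG\le0$. Since $\phi_\sigma(y)\le\chi(y)y^{-\sigma}/\sigma$, the
choice of $\sigma$ gives $\partial_yG\le-\frac12\chi(y)y^{-\sigma-1}$. For $j=1,2$,
both $|x^j\partial_x^jG|$ and $|y^j\partial_y^jG|$ are at most $Cy^{-\sigma}$,
uniformly in $R$. So by \eqref{J},
\begin{equation}\label{AG}
\cA_1G\le C_1\beta_1(0,x)x^{-s_1}y^{-\sigma},\qquad
\cA_2G\le C_1\beta_2(0,y)y^{-s_2-\sigma},
\end{equation}
where $C_1$ depends on neither $R$ nor $b_{12}$. Both left sides vanish for
$y\ge2$, and $\cA_1G=0$ for $\xi\ge2$. For $\xi<1$ only the jumps contribute to
$\cA_1G$, and
\begin{equation}\label{gain}
\cA_1G\le-b_{12}x^{r_{12}}\phi_\sigma(y)\,\mu_1\big([2Ry^\gamma,\infty)\big)\le0.
\end{equation}
Together with \eqref{phi2}, these facts show that $\cL g$ is bounded above on
$\{y\ge\delta\}$ for each $\delta>0$.

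It remains to prove that $\cL g\le0$ for all small $y$ and all $x$. The threshold
for $y$ may depend on $R$ and $b_{12}$. By \eqref{phi2} and \eqref{AG}, for small
$y$,
\begin{equation}\label{four}
y^\sigma\cL g\le C_2y^{-s_2}-y^\sigma x^{-M}
-\tfrac12a_2x^{\kappa_2}y^{\theta_2-1}+y^\sigma\cA_1G,
\end{equation}
and $y^\sigma\cA_1G\le C_2y^{-\gamma s_1}$ when $\xi\ge1$. The constant $C_2$
depends on neither $R$ nor $b_{12}$, because $\beta_1(\rho)=b_{10}$ for all $\rho$.
Fix $R$ with $a_2R^{\kappa_2}\ge4C_2$. There are three regions.
\begin{itemize}
\item If $\xi\ge1$, the third term on the right of \eqref{four} is at most
$-2C_2y^{-\gamma s_1}$, by the definition of $\gamma_*$. As $\gamma s_1\ge s_2$, it
absorbs the first and the fourth.
\item If $\xi<1$ and $x\le C_2^{-1/M}y^\lambda$, the second term absorbs the first,
and the fourth is nonpositive.
\item If $\xi<1$ and $x>C_2^{-1/M}y^\lambda$, then by \eqref{gain} the fourth term
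is at most
\[
-cb_{12}\,y^{\lambda r_{12}-\gamma\alpha_1}
=-cb_{12}\,y^{-s_2-\alpha_1(\gamma_*-\gamma^*)},
\]
with $c$ independent of $b_{12}$. This absorbs the first term for small $y$ if
$\gamma_*>\gamma^*$, and for $b_{12}\ge C_2/c$ if $\gamma_*=\gamma^*$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The step of \cite{XYZ} that fails is its Lemma 3.9(i). For large $\rho_1$ and
$0<\rho<1/\rho_1$, that lemma bounds
\[
\int_0^\infty\Big[1+\rho\rho_1vz-\big(1+v[(1+z)^{\rho_1}-1]\big)^\rho\Big]\mu_1(\dd z)
\]
from below by $-Cv$ for $0<v\le1$. The integrand is at most
$Cv(z\wedge z^2)-(2^\rho-1)1_{\{z\ge v^{-1/\rho_1}\}}$. So the integral is at most
$Cv-cv^{\alpha_1/\rho_1}$, which contradicts that bound as $v\to0$. The correct
order $v^{\alpha_1/\rho_1}$ appears in the later paper
\cite[Lemma 3.2(iiia)]{XYZi}, whose non-explosion criterion for dominant drift
carries an extra hypothesis on the jump exponents.
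\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen} Chen, M.-F. (2004). \emph{From Markov Chains to Non-Equilibrium
Particle Systems}, 2nd ed. World Scientific.

\bibitem{GT} Gilbarg, D. and Trudinger, N. S. (1983). \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed. Springer.

\bibitem{Grey} Grey, D. R. (1974). Asymptotic behaviour of continuous time,
continuous state-space branching processes. \emph{J. Appl. Probab.} \textbf{11},
669--677.

\bibitem{IDW} Ito, H., Dashkovskiy, S. and Wirth, F. (2012). Capability and
limitation of max- and sum-type construction of Lyapunov functions for networks of
iISS systems. \emph{Automatica} \textbf{48}, 1197--1204.

\bibitem{JXXY} Ji, L., Xiong, J., Xu, W. and Yang, X. (2026). Extinction and
extinguishment properties for a nonlinear predator-prey branching model.
arXiv:2608.30178.

\bibitem{Kushner} Kushner, H. J. (1984). \emph{Approximation and Weak Convergence
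Methods for Random Processes, with Applications to Stochastic Systems Theory}.
MIT Press.

\bibitem{LYZ} Li, P.-S., Yang, X. and Zhou, X. (2019). A general continuous-state
nonlinear branching process. \emph{Ann. Appl. Probab.} \textbf{29}, 2523--2555.

\bibitem{MYZ} Ma, S., Yang, X. and Zhou, X. (2020). Boundary behaviors for a class
of continuous-state nonlinear branching processes in critical cases.
arXiv:2011.06389.

\bibitem{MT} Meyn, S. P. and Tweedie, R. L. (1993). Stability of Markovian
processes III: Foster--Lyapunov criteria for continuous-time processes.
\emph{Adv. Appl. Probab.} \textbf{25}, 518--548.

\bibitem{RXYZ} Ren, Y.-X., Xiong, J., Yang, X. and Zhou, X. (2022). On the
extinction-extinguishing dichotomy for a stochastic Lotka-Volterra type population
dynamical system. \emph{Stochastic Process. Appl.} \textbf{150}, 50--90.
arXiv:1912.10182.

\bibitem{XYZc} Xiong, J., Yang, X. and Zhou, X. (2024). Extinction behaviour for
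competing continuous-state population dynamics. arXiv:2412.00376.

\bibitem{XYZ} Xiong, J., Yang, X. and Zhou, X. (2026). Extinction behaviour for
mutually enhancing continuous-state population dynamics. arXiv:2603.16190.

\bibitem{XYZi} Xiong, J., Yang, X. and Zhou, X. (2026). Behaviors near infinity for
mutually enhancing continuous-state population dynamics. arXiv:2609.25626.

\end{thebibliography}

\end{document}
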